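\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\uloc}{\mathrm{ul}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A short proof for the Euler flow in localized Yudovich spaces]{A short proof of existence and uniqueness\\ for the Euler flow in localized Yudovich spaces}
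\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Crippa and Stefani proved that the two-dimensional Euler equations have global weak solutions with vorticity in $L^1\cap L^p_{\uloc}$, $p>2$, and in the localized Yudovich classes $L^1\cap Y^\Theta_{\uloc}$, and that Lagrangian solutions are unique if $\Theta$ grows slowly. We give a shorter proof of both theorems, for general kernels and on possibly unbounded domains.

Existence follows by mollifying the kernel and taking one weak limit. Uniqueness follows by differentiating the dual Lipschitz norm of the difference of two vorticities and comparing the optimal test function with a single competitor. This second argument uses no flow. It applies to all weak solutions and needs no concavity assumption on the modulus of continuity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Euler equations}
Let $\Omega$ be the torus $\T^2=\R^2/\mathbb Z^2$ or an open subset of~$\R^2$, bounded or not, whose boundary is empty or of class~$C^1$. The vorticity $\omega$ and the velocity $v$ of an ideal fluid in $\Omega$ evolve according to
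\begin{equation}\label{eq:Euler}
\begin{cases}
\partial_t\omega+\Div(v\omega)=0 & \text{in } (0,+\infty)\times\Omega,\\
v=K\omega & \text{in } [0,+\infty)\times\Omega,\\
\omega(0)=\omega_0 & \text{in }\Omega,
\end{cases}
\qquad
Kf(x)=\int_\Omega k(x,y)f(y)\di y,
\end{equation}
where $k$ is the \emph{Biot--Savart kernel} of $\Omega$; see \cite{MB02,MP94}. Following Crippa and Stefani~\cite{CS24}, we allow any kernel with a few structural properties, which are listed in Assumptions~\ref{ass:est}, \ref{ass:div} and~\ref{ass:transp}. The Biot--Savart kernel has these properties, for instance, on the plane, on the torus and on smooth bounded domains; see \cite{MP94} and \cite[Lemma~1]{DL25}. As in~\cite{CS24}, a domain is regular enough for the Euler equations when its Biot--Savart kernel has them.

\subsection{Localized Lebesgue and Yudovich spaces}
We write $M$ for the ambient space, $\R^2$ or~$\T^2$, and $\dd$ for its distance. Functions on $\Omega$ are extended by zero to~$M$. Throughout, $\Theta\colon[1,+\infty)\to(0,+\infty)$ is non-decreasing.

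\begin{definition}[The spaces $L^p_{\uloc}$ and $Y^\Theta_{\uloc}$]
These spaces are defined by the norms
\[
\|f\|_{L^p_{\uloc}}=\sup_{x\in M}\|f\|_{L^p(B_1(x))},
\qquad
\|f\|_{Y^\Theta_{\uloc}}=\sup_{1\le p<+\infty}\frac{\|f\|_{L^p_{\uloc}}}{\Theta(p)}.
\]
We abbreviate $N_p(f)=\|f\|_{L^1}+\|f\|_{L^p_{\uloc}}$.
\end{definition}

For functions on $\Omega$, taking only centers $x\in\Omega$ changes these norms by at most an absolute factor. The modulus of continuity attached to $\Theta$ in~\cite{CS24} is given by $\varphi_\Theta(0)=0$,
\[
\varphi_\Theta(r)=r\,(1-\log r)\,\Theta(1-\log r)\quad\text{for } 0<r\le\e^{-2},
\]
and $\varphi_\Theta(r)=\varphi_\Theta(\e^{-2})$ for larger~$r$. The space $C_b^{0,\varphi_\Theta}$ consists of the bounded fields $u$ with $|u(x)-u(y)|\le C\varphi_\Theta(\dd(x,y))$ for some~$C$. The growth condition relevant to uniqueness is
\begin{equation}\label{eq:Y}
\int_3^{+\infty}\frac{\mathrm{d}p}{p\,\Theta(p)}=+\infty.
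\end{equation}

\subsection{Energy estimates and comparison of flows}
Yudovich proved well-posedness on bounded domains, first for bounded vorticity~\cite{Y63} and then for vorticity with slowly growing $L^p$ norms~\cite{Y95}. He estimated the $L^2$ distance between two velocities by means of the Calder\'on--Zygmund inequality. On the plane, Fourier methods led to the results of Vishik~\cite{V99} and, in localized spaces, of Taniuchi~\cite{T04} and of Chen, Miao and Zheng~\cite{CMZ19}.

The more elementary proofs compare the flows of two solutions. Marchioro and Pulvirenti~\cite{MP94} do this in~$L^1$. Crippa and Stefani~\cite{CS24} use a weighted $L^1$ distance, which covers $L^1\cap Y^\Theta_{\uloc}$ and general kernels when $\varphi_\Theta$ is concave; see also~\cite{IS23}. Drivas and La~\cite{DL25} use the uniform distance, which needs no concavity. They also obtain existence by Picard iteration, for the Biot--Savart law and non-localized spaces, under~\eqref{eq:Y}. In, Kim, Kim and Lee~\cite{IKKL26} use the uniform distance for a large class of active scalars on the plane.

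A comparison of flows only concerns solutions that are transported by their flow. To reach all weak solutions one adds a separate uniqueness theorem for signed solutions of the linear continuity equation~\cite{AB08,CJMO19}; see \cite[Remark~1.7]{CS24}.

\subsection{Main results}
The next two statements contain Theorems~1.6 and~1.8 of~\cite{CS24}. Weak and Lagrangian solutions are understood as in that paper; see Definition~\ref{def:weak}.

\begin{theorem}[Uniqueness]\label{thm:uniq}
Suppose that Assumptions~\ref{ass:est} and~\ref{ass:transp} and the no-flow condition~\eqref{eq:noflow} hold, and that $\Theta$ satisfies~\eqref{eq:Y}. For each $\omega_0\in L^1(\Omega)\cap Y^\Theta_{\uloc}(\Omega)$, problem~\eqref{eq:Euler} has at most one weak solution with $\omega\in L^\infty_{\loc}([0,+\infty);L^1\cap Y^\Theta_{\uloc})$.
\end{theorem}

Three hypotheses of~\cite{CS24} are absent: the solutions need not be Lagrangian, $\varphi_\Theta$ need not be concave, and $\Div v$ need not be bounded.

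\begin{remark}[The transposed kernel]
Assumption~\ref{ass:transp} is the oscillation bound for $k$ in its second variable. It is not displayed among the assumptions of~\cite{CS24}, but it is used in the proof of \cite[Theorem~4.1]{CS24}, where the kernel estimates are applied to the transposed operator. Without it uniqueness is false, even for bounded Lagrangian solutions; see Remark~\ref{rem:example}.
\end{remark}

\begin{theorem}[Existence]\label{thm:exist}
Suppose that Assumptions~\ref{ass:est} and~\ref{ass:div} hold. Let $p\in(2,+\infty)$ and $\omega_0\in L^1(\Omega)\cap L^p_{\uloc}(\Omega)$. Then~\eqref{eq:Euler} has a weak solution with
\begin{equation}\label{eq:class_p}
\omega\in L^\infty_{\loc}([0,+\infty);L^1\cap L^p_{\uloc}),
\qquad
v\in L^\infty_{\loc}([0,+\infty);C_b^{0,1-2/p}).
\end{equation}
If $\omega_0\in Y^\Theta_{\uloc}(\Omega)$ as well, with $\Theta$ arbitrary, then the same solution satisfies
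\begin{equation}\label{eq:class_Theta}
\omega\in L^\infty_{\loc}([0,+\infty);L^1\cap Y^\Theta_{\uloc}),
\qquad
v\in L^\infty_{\loc}([0,+\infty);C_b^{0,\varphi_\Theta}).
\end{equation}
If moreover~\eqref{eq:Y} holds, then it is Lagrangian.
\end{theorem}

\subsection{Strategy of the proof}
There are three parts.

The first is the regularity of $Kf$. We derive the H\"older estimate of \cite[Theorem~2.2]{CS24} from one integral, which is computed by scaling. We then use it in the affine form
\[
|Kf(x)-Kf(y)|\le C\,p\,\Theta(p)\,\big(\dd(x,y)+\e^{-p}\big),\qquad p\ge3.
\]

The second is existence. In~\cite{CS24}, bounded solutions are built by time-stepping, and a second limit removes a truncation of the datum. Both limits rest on an Aubin--Lions-type lemma in~$L^1$, for which tightness and equi-integrability must be checked. We mollify the kernel instead, as in the vortex-blob method~\cite{MB02,MP94}. The approximate problem is then a Lipschitz ODE, as in the mean-field theory~\cite{D79}, and the datum is left unchanged. One weak limit suffices, because $K$ turns weak convergence into locally uniform convergence. We let the approximate flows leave~$\Omega$, so they can be smooth, and no Jacobian bound for a non-Lipschitz flow is ever needed. The a priori estimate through the maximal displacement is taken from the proof of \cite[Theorem~3.4]{CS24}; it has Eulerian antecedents in~\cite{T04,CMZ19}.

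The third is uniqueness. Let $w=\omega-\tilde\omega$, and let $D$ be the maximum of $\int w\psi$ over the $1$-Lipschitz functions with $|\psi|\le1$. If $\psi$ is a maximizer, the equation gives
\[
D'=\int w\,(v\cdot\nabla\psi+g),
\]
where $g$ is as regular as~$v$. The right-hand side is the derivative at $h=0$ of the integral of $w$ against $\psi(x+hv(x))+hg(x)$. By the affine estimate, this function is nearly an admissible competitor for~$\psi$, and maximality yields an Osgood inequality for~$D$.

Differentiating such a norm through its maximizer is an idea we take from Seis \cite[Lemma~1]{S17}; see also~\cite{CNSS17}. Transport distances were applied to the Euler equations in~\cite{L06} and to linear Osgood fields in~\cite{CJMO19}. Passing the kernel to the other factor, which produces~$g$, follows~\cite{MP94,CS24}. What we add is the competitor, which handles the transport term and the nonlocal term together, without flows or optimal plans.

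Besides basic integration theory and Gr\"onwall's inequality, we use the Cauchy--Lipschitz theorem, Liouville's formula for smooth fields, the Gauss--Green formula, weak compactness in~$L^p$, the Arzel\`a--Ascoli theorem, and the differentiation theorems of Lebesgue and Rademacher. No result of~\cite{CS24} is assumed.

\subsection{Organization of the paper}
Section~\ref{sec:kernel} contains the estimates on~$K$. Theorem~\ref{thm:exist} is proved in Section~\ref{sec:exist} and Theorem~\ref{thm:uniq} in Section~\ref{sec:uniq}.

\section{Estimates for the operator \texorpdfstring{$K$}{K}}\label{sec:kernel}

\begin{assumption}[Size and oscillation]\label{ass:est}
The kernel $k\colon\Omega\times\Omega\to\R^2$ is Borel and, for distinct $x,y,z\in\Omega$,
\begin{equation}\label{eq:k}
|k(x,z)|\le\frac{C_1}{\dd(x,z)},
\qquad
|k(x,z)-k(y,z)|\le C_2\,\frac{\dd(x,y)}{\dd(x,z)\,\dd(y,z)}.
\end{equation}
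\end{assumption}

This assumption holds from now on, and $\lesssim$ hides constants that depend only on $C_1$ and~$C_2$. We set $k=0$ outside $\Omega\times\Omega$. Thus $K$ acts on functions on~$M$, and $Kf$ depends only on $f|_\Omega$ and vanishes outside~$\Omega$.

\begin{lemma}[H\"older estimate]\label{lem:holder}
Let $p\in(2,+\infty)$ and $c_p=p^2/(p-2)$. For all $x,y\in\Omega$,
\begin{equation}\label{eq:holder}
\int_\Omega|k(x,z)|\,|f(z)|\di z\lesssim c_pN_p(f),
\qquad
|Kf(x)-Kf(y)|\lesssim c_pN_p(f)\,\dd(x,y)^{1-2/p}.
\end{equation}
\end{lemma}

\begin{proof}
For $0<r\le1$ let
\[
J_r(x)=\int_M\frac{r\,|f(z)|}{\dd(x,z)\,(\dd(x,z)+r)}\di z.
\]
The complement of $B_1(x)$ contributes at most $r\|f\|_{L^1}$. By H\"older's inequality and scaling, the ball contributes at most
\[
\|f\|_{L^p_{\uloc}}\,r^{1-2/p}\left(2\pi\int_0^{+\infty}\frac{s^{1-p'}}{(1+s)^{p'}}\di s\right)^{1/p'},
\qquad p'=\frac p{p-1}.
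\]
The last integral is at most $\frac1{2-p'}+\frac1{2p'-2}\le c_p$. Hence $J_r(x)\le2\pi c_pN_p(f)\,r^{1-2/p}$.

Since $\frac1a\le1+\frac1{a(a+1)}$, the integral in~\eqref{eq:holder} is at most $C_1(\|f\|_{L^1}+J_1(x))$. This proves the first bound, and also the second when $r=\dd(x,y)>1$. Let $0<r\le1$. If $a\le b$ are the two distances from $z$ to $x$ and~$y$, then $a+r\le3b$, so $\frac r{ab}\le\frac{3r}{a(a+r)}$. Therefore $|Kf(x)-Kf(y)|\le3C_2(J_r(x)+J_r(y))$.
\end{proof}

\begin{corollary}[Weak continuity]\label{cor:weak}
Let $p\in(2,+\infty)$. If $\sup_nN_p(f_n)<+\infty$ and $f_n\to f$ in distributions on~$M$, then $Kf_n\to Kf$ locally uniformly in~$\Omega$.
\end{corollary}

\begin{proof}
We have $f_n\rightharpoonup f$ in $L^p$ on every ball, and $N_p(f)<+\infty$. For $x\in\Omega$, the function $k(x,\cdot)$ belongs to $L^{p'}(B_R(x))$ and is bounded by $C_1/R$ elsewhere. Letting $n\to+\infty$ and then $R\to+\infty$ gives $Kf_n(x)\to Kf(x)$. By~\eqref{eq:holder}, the $Kf_n$ are equicontinuous in~$\Omega$.
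\end{proof}

In place of $\varphi_\Theta$ we work with
\begin{equation}\label{eq:mu}
\mu(r)=\inf_{p\ge3}\,p\,\Theta(p)\,(r+\e^{-p}),\qquad r\ge0.
\end{equation}
As an infimum of affine functions, $\mu$ is concave, and it is continuous and positive on $(0,+\infty)$. The choice $p=1-\log r$ of~\cite{CS24} gives
\begin{equation}\label{eq:mu_phi}
\mu(r)\le2\varphi_\Theta(r)\quad\text{for }0<r\le\e^{-2}.
\end{equation}

\begin{corollary}[Modulus of continuity]\label{cor:mu}
If $f\in L^1\cap Y^\Theta_{\uloc}$, then for all $x,y\in\Omega$
\begin{equation}\label{eq:mod}
|Kf(x)|\le A\,\Theta(3),\qquad|Kf(x)-Kf(y)|\le A\,\mu(\dd(x,y)),
\end{equation}
where $A\lesssim\|f\|_{L^1}/\Theta(3)+\|f\|_{Y^\Theta_{\uloc}}$. In particular, by~\eqref{eq:mu_phi}, $K$ is bounded from $L^1\cap Y^\Theta_{\uloc}$ to $C_b^{0,\varphi_\Theta}$.
\end{corollary}

\begin{proof}
For $p\ge3$ we have $c_p\le3p$. We also have $r^{1-2/p}\le\e^2(r+\e^{-p})$, as one sees by treating $r\ge\e^{-p}$ and $r<\e^{-p}$ separately. Insert these in~\eqref{eq:holder}. Take $p=3$ in the first bound and the infimum over $p$ in the second.
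\end{proof}

If~\eqref{eq:Y} holds, then~\eqref{eq:mu_phi} and the substitution $p=1-\log s$ show that
\begin{equation}\label{eq:H}
H(r)=\int_r^1\frac{\mathrm{d}s}{\mu(s)}\longrightarrow+\infty\quad\text{as }r\to0^+.
\end{equation}

\begin{lemma}[Osgood]\label{lem:osgood}
Assume~\eqref{eq:Y}. If $D\colon[0,T]\to[0,+\infty)$ is Lipschitz and $|D'|\le C\mu(D)$ a.e., then $D$ vanishes either everywhere or nowhere.
\end{lemma}

\begin{proof}
On an interval where $D>0$, the function $H(D)$ is $C$-Lipschitz, hence bounded. By~\eqref{eq:H}, $D$ cannot vanish at an endpoint of that interval.
\end{proof}

\section{Existence of weak solutions (Theorem~\ref{thm:exist})}\label{sec:exist}

By Lemma~\ref{lem:holder}, $Kf|_\Omega$ extends continuously to $\overline\Omega$. Boundary values refer to this extension, and $\nu$ is the unit normal to~$\partial\Omega$.

\begin{assumption}[Divergence and boundary condition]\label{ass:div}
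For all $f\in L^1(\Omega)\cap L^\infty(\Omega)$,
\begin{gather}
\|\Div Kf\|_{L^\infty(\Omega)}\le C_3\|f\|_{L^1},\label{eq:div}\\
\nu\cdot Kf=0\quad\text{on }\partial\Omega.\label{eq:noflow}
\end{gather}
\end{assumption}

The Gauss--Green formula holds on $C^1$ domains for fields that are continuous up to the boundary and have bounded divergence: localize, translate the field across the boundary, and mollify. By~\eqref{eq:noflow} its boundary term vanishes for~$Kf$. Extension by zero therefore creates no divergence on~$\partial\Omega$, and
\begin{equation}\label{eq:divM}
\|\Div Kf\|_{L^\infty(M)}\le C_3\|f\|_{L^1}\quad\text{for } f\in L^1(M)\cap L^\infty(M).
\end{equation}

The boundary condition has one more consequence. Let $\delta$ be the distance from $\partial\Omega$, with $\delta\equiv1$ if there is no boundary.

\begin{lemma}[Motion towards the boundary]\label{lem:boundary}
Assume~\eqref{eq:noflow}, and let $f$ and $A$ be as in Corollary~\ref{cor:mu}. Let $\gamma$ be a curve with $\gamma(t)=x\in\Omega$ and $\gamma'(t)=Kf(x)$ at some interior time~$t$. If $\delta\circ\gamma$ is differentiable at~$t$, then $|(\delta\circ\gamma)'(t)|\le A\,\mu(\delta(x))$. In particular, $|Kf\cdot\nabla\delta|\le A\,\mu(\delta)$ a.e.\ in~$\Omega$.
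\end{lemma}

\begin{proof}
We may assume that $\partial\Omega\ne\emptyset$. The truncations of $f$ converge to $f$ in $L^1\cap L^3_{\uloc}$, so~\eqref{eq:noflow} holds for $f$ by~\eqref{eq:holder}. Let $\bar x$ be a boundary point nearest to~$x$; then $x-\bar x$ is parallel to~$\nu(\bar x)$. Since $\delta\circ\gamma\le|\gamma-\bar x|$ with equality at~$t$, both sides have the same derivative there. Thus
\[
|(\delta\circ\gamma)'(t)|=|\nu(\bar x)\cdot Kf(x)|\le|Kf(x)-Kf(\bar x)|\le A\,\mu(\delta(x)).\qedhere
\]
\end{proof}

For a function space $E$, the notation $L^\infty_{\loc}([0,+\infty);E)$ refers to measurable functions of $(t,x)$ whose norm in $E$ is essentially bounded on bounded time intervals.

\begin{definition}[Weak and Lagrangian solutions]\label{def:weak}
Let $\omega\in L^\infty_{\loc}([0,+\infty);L^1\cap L^p_{\uloc})$ for some $p>2$, and let $v=K\omega$. The pair $(\omega,v)$ is a \emph{weak solution} of~\eqref{eq:Euler} if
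\begin{equation}\label{eq:weak}
\int_\Omega\xi(T)\,\omega(T)\di x-\int_\Omega\xi(0)\,\omega_0\di x
=\int_0^T\!\!\int_\Omega\omega\,(\partial_t\xi+v\cdot\nabla\xi)\di x\di t
\end{equation}
for all $T>0$ and $\xi\in C^1_c([0,T]\times\Omega)$. It is \emph{Lagrangian} if $\omega(t)=X(t)_\#\omega_0$ for a.e.~$t$, where $X\colon[0,+\infty)\times\Omega\to\Omega$ solves $\partial_tX=v(t,X)$ with $X(0,x)=x$.
\end{definition}

By~\eqref{eq:weak}, the map $t\mapsto\omega(t)$, with $\omega(0)=\omega_0$, is continuous in distributions. By lower semicontinuity, the bounds on its norms then hold at every time.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The proof has four steps.

\smallskip
\textit{Step~1: the mollified problem}.
Let $\rho_n\ge0$ be a smooth even mollifier supported in $B_{1/n}(0)\subset\R^2$. For $x,y\in M$ set
\[
k_n(x,y)=\int_{\R^2}\int_{\R^2}k(x-x',y-y')\,\rho_n(x')\,\rho_n(y')\di x'\di y'.
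\]
By the first bound in~\eqref{eq:k}, $k_n$ is smooth and bounded, with bounded derivatives. Since $\omega_0\in L^1$, the equation
\[
\partial_tX^n(t,x)=\int_Mk_n\big(X^n(t,x),X^n(t,y)\big)\,\omega_0(y)\di y,
\qquad X^n(0,x)=x,
\]
is a globally Lipschitz ODE for the displacement $X^n(t)-\mathrm{id}\in C_b(M;\R^2)$. It has a solution for all $t\ge0$. This solution is the flow of the field
\[
v^n(t,x)=\int_Mk_n(x,X^n(t,y))\,\omega_0(y)\di y,
\]
which is bounded and continuous together with its spatial derivatives. Hence $X^n(t)$ is a diffeomorphism of~$M$, and the function $\omega^n(t)=X^n(t)_\#\omega_0$ satisfies
\begin{equation}\label{eq:vn}
\|\omega^n(t)\|_{L^1}=\|\omega_0\|_{L^1},
\qquad
v^n(t)=\rho_n*K\big(\rho_n*\omega^n(t)\big).
\end{equation}
Differentiating $\int\xi(t,X^n(t,y))\,\omega_0(y)\di y$ in time shows that $(\omega^n,v^n)$ satisfies~\eqref{eq:weak}.

\smallskip
\textit{Step~2: uniform bounds}.
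By~\eqref{eq:divM} and~\eqref{eq:vn}, $|\Div v^n|\le\kappa:=C_3\|\omega_0\|_{L^1}$. Liouville's formula gives $\det\nabla X^n(t)\ge\e^{-\kappa t}$. Also, $X^n(t)$ moves each point by at most $R_n(t)=\int_0^t\|v^n(s)\|_{L^\infty}\di s$. Changing variables, for every $q\in[1,+\infty)$ and $x\in M$ we get
\[
\int_{B_1(x)}|\omega^n(t)|^q
=\int_{X^n(t)^{-1}(B_1(x))}|\omega_0|^q\,(\det\nabla X^n(t))^{1-q}
\le\e^{q\kappa t}\int_{B_{1+R_n(t)}(x)}|\omega_0|^q.
\]
A ball of radius $R\ge1$ can be covered by $\lesssim R^2$ unit balls, so
\[
\|\omega^n(t)\|_{L^q_{\uloc}}\lesssim\e^{\kappa t}\,(1+R_n(t))^{2/q}\,\|\omega_0\|_{L^q_{\uloc}}.
\]
Convolution with $\rho_n$ increases neither $N_p$ nor the $L^\infty$ norm. Taking $q=p>2$ and using~\eqref{eq:vn} and~\eqref{eq:holder}, we find
\[
R_n'(t)=\|v^n(t)\|_{L^\infty}\lesssim c_pN_p(\omega^n(t))\lesssim c_p\,\e^{\kappa t}N_p(\omega_0)\,(1+R_n(t)).
\]
Gr\"onwall's inequality bounds $R_n$ on $[0,T]$, uniformly in~$n$. Therefore
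\begin{equation}\label{eq:bounds}
\|v^n(t)\|_{L^\infty}\le C_T,
\qquad
\|\omega^n(t)\|_{L^q_{\uloc}}\le C_T\|\omega_0\|_{L^q_{\uloc}}
\qquad\text{for } t\in[0,T],\ q\in[1,+\infty).
\end{equation}
Here $C_T$ depends on $T$, $p$, $N_p(\omega_0)$, $C_1$, $C_2$ and~$C_3$, but not on $n$ or~$q$.

\smallskip
\textit{Step~3: the limit}.
By weak compactness in $L^p$ on balls and a diagonal argument, we pass to a subsequence along which $\omega^n(t)$ converges in distributions on $M$ for each rational $t\ge0$. For $\psi\in C_c^\infty(M)$, the functions
\[
t\mapsto\int_M\psi\,\omega^n(t)\di x=\int_\Omega\psi(X^n(t,y))\,\omega_0(y)\di y
\]
are equi-Lipschitz on each $[0,T]$, by~\eqref{eq:bounds}. So $\omega^n(t)$ has a limit $\omega(t)$ for every $t\ge0$, and $t\mapsto\omega(t)$ is continuous in distributions. By lower semicontinuity, $\omega(t)$ is a function with
\begin{equation}\label{eq:limit_bounds}
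\|\omega(t)\|_{L^1}\le\|\omega_0\|_{L^1},
\qquad
\|\omega(t)\|_{L^q_{\uloc}}\le C_T\|\omega_0\|_{L^q_{\uloc}}
\qquad\text{for } t\in[0,T],\ q\in[1,+\infty).
\end{equation}
A jointly measurable representative is $\limsup_m\rho_m*\omega(t)$.

Set $v=K\omega$. By Corollary~\ref{cor:weak}, $v$ is continuous on $[0,+\infty)\times\Omega$. Since $\rho_n*\omega^n(t)$ also converges to $\omega(t)$ in distributions, the same corollary and~\eqref{eq:vn} give
\begin{equation}\label{eq:v_conv}
v^n(t)\to v(t)\quad\text{locally uniformly in }\Omega,\text{ for every }t\ge0.
\end{equation}
We also have $\omega^n(t)\rightharpoonup\omega(t)$ in $L^p$ on balls. Hence the space integrals in~\eqref{eq:weak} converge at each time, and they are bounded uniformly on $[0,T]$. By dominated convergence, the restriction of $(\omega,v)$ to $\Omega$ is a weak solution. Finally, \eqref{eq:limit_bounds} and Lemma~\ref{lem:holder} give~\eqref{eq:class_p}. If $\omega_0\in Y^\Theta_{\uloc}$, then~\eqref{eq:limit_bounds} and Corollary~\ref{cor:mu} give~\eqref{eq:class_Theta}.

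\smallskip
\textit{Step~4: the Lagrangian property}.
Assume that $\omega_0\in Y^\Theta_{\uloc}$ and that~\eqref{eq:Y} holds. Fix $x\in\Omega$ and $T>0$. The curves $X^n(\cdot,x)$ are equi-Lipschitz on $[0,T]$; let $\gamma$ be the uniform limit of a subsequence. By~\eqref{eq:v_conv} and dominated convergence, $\gamma'=v(t,\gamma)$ as long as $\gamma$ stays in~$\Omega$. Lemmas~\ref{lem:boundary} and~\ref{lem:osgood}, applied to $\delta\circ\gamma$, show that $\gamma$ never reaches~$\partial\Omega$. By~\eqref{eq:mod} and Lemma~\ref{lem:osgood}, applied to the distance between two integral curves, $\gamma$ is the only integral curve of $v$ starting at~$x$.

Thus the whole sequence $X^n$ converges pointwise on $[0,+\infty)\times\Omega$ to the flow $X$ of~$v$. For $\psi\in C^\infty_c(\Omega)$, dominated convergence gives
\[
\int_\Omega\psi\,\omega(t)\di x=\lim_{n}\int_\Omega\psi(X^n(t,y))\,\omega_0(y)\di y=\int_\Omega\psi(X(t,y))\,\omega_0(y)\di y,
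\]
that is, $\omega(t)=X(t)_\#\omega_0$.
\end{proof}

\section{Uniqueness of weak solutions (Theorem~\ref{thm:uniq})}\label{sec:uniq}

\begin{assumption}[Transposed kernel]\label{ass:transp}
The kernel $(x,y)\mapsto k(y,x)$ also satisfies~\eqref{eq:k}.
\end{assumption}

Let $\mathcal B$ be the set of $1$-Lipschitz functions $\psi\colon M\to[-1,1]$. For $w\in L^1(\Omega)$ define
\[
\|w\|_*=\max_{\psi\in\mathcal B}\int_\Omega w\,\psi\di x.
\]
The maximum exists by the Arzel\`a--Ascoli theorem and dominated convergence, and it vanishes only if $w=0$.

\begin{lemma}[Variation of a maximizer]\label{lem:variation}
Let $\psi\in\mathcal B$ attain $\|w\|_*$, and let $L,\eps>0$. Suppose that $u\colon\Omega\to\R^2$ and $g\colon\Omega\to[-L,L]$ are bounded and measurable, and that
\[
|u(x)-u(y)|+|g(x)-g(y)|\le L\,(\dd(x,y)+\eps)\quad\text{for all }x,y\in\Omega.
\]
Then
\[
\left|\int_\Omega w\,(u\cdot\nabla\psi+g)\di x\right|\le L\,\big(\|w\|_*+\eps\|w\|_{L^1}\big).
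\]
\end{lemma}

\begin{proof}
For $h>0$ set $\lambda=1+hL$ and $\psi_h(x)=\psi(x+hu(x))+hg(x)$. On $\Omega$ we have
\[
|\psi_h|\le\lambda,\qquad|\psi_h(x)-\psi_h(y)|\le\lambda\,\dd(x,y)+hL\eps.
\]
Hence the function given by McShane's formula~\cite{M34},
\[
\zeta(x)=\min\Big\{\lambda,\ \inf_{y\in\Omega}\big(\psi_h(y)+\lambda\,\dd(x,y)\big)\Big\},\qquad x\in M,
\]
satisfies $\zeta/\lambda\in\mathcal B$ and $\psi_h-hL\eps\le\zeta\le\psi_h$ on~$\Omega$. It follows that
\[
\int_\Omega w\,\psi_h\di x\le(1+hL)\|w\|_*+hL\eps\|w\|_{L^1}.
\]
Subtract $\int_\Omega w\psi\di x=\|w\|_*$, divide by~$h$, and let $h\to0^+$. The quotients $(\psi_h-\psi)/h$ are uniformly bounded, and by Rademacher's theorem they converge a.e.\ to $u\cdot\nabla\psi+g$. This gives the upper bound. The lower bound follows by replacing $(u,g)$ with $(-u,-g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Let $(\omega,v)$ and $(\tilde\omega,\tilde v)$ be two solutions with the same datum, and fix $T>0$. The constants $C$ below depend only on $C_1$, $C_2$, $\Theta(3)$ and the norms of $\omega$ and $\tilde\omega$ in $L^\infty([0,T];L^1\cap Y^\Theta_{\uloc})$. Set
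\[
w=\omega-\tilde\omega,\qquad F=\omega v-\tilde\omega\tilde v=wv+\tilde\omega\,Kw.
\]
Both $w$ and $F$ belong to $L^\infty([0,T];L^1)$.

\smallskip
\textit{Step~1: Lipschitz test functions}.
We claim that
\begin{equation}\label{eq:test}
\int_\Omega w(t)\,\psi\di x=\int_0^t\!\!\int_\Omega F\cdot\nabla\psi\di x\di s
\qquad\text{for all }\psi\in\mathcal B,\ t\in[0,T].
\end{equation}
Fix $x_0\in\Omega$ and, on $\Omega$, let
\[
\chi_m=\Big(1-\frac{H(\delta)^++\dd(\cdot,x_0)}{m}\Big)^+.
\]
By~\eqref{eq:H}, $\chi_m$ is Lipschitz with compact support in~$\Omega$, and $\chi_m\uparrow1$ as $m\to+\infty$. Since $H'=-1/\mu$, Lemma~\ref{lem:boundary} gives $|v\cdot\nabla\chi_m|+|\tilde v\cdot\nabla\chi_m|\le C/m$ a.e. By mollification, \eqref{eq:weak} holds for both solutions with $\xi=\chi_m\psi$. Subtracting the two identities and letting $m\to+\infty$ proves~\eqref{eq:test}.

\smallskip
\textit{Step~2: the derivative of the norm}.
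By~\eqref{eq:test}, the function $D(t)=\|w(t)\|_*$ is Lipschitz and $D(0)=0$. Almost every $t\in(0,T)$ is both a differentiability point of $D$ and a Lebesgue point of $F\colon[0,T]\to L^1(\Omega;\R^2)$. Fix such a~$t$, and let $\psi\in\mathcal B$ attain~$D(t)$. The function $s\mapsto\int_\Omega w(s)\psi\di x$ lies below~$D$, equals $D$ at~$t$, and is differentiable at $t$ by~\eqref{eq:test}. The two derivatives at $t$ therefore agree:
\begin{equation}\label{eq:derivative}
D'(t)=\int_\Omega F(t)\cdot\nabla\psi\di x=\int_\Omega w(t)\,\big(v(t)\cdot\nabla\psi+g\big)\di x,
\end{equation}
where
\[
g(y)=\int_\Omega k(x,y)\cdot\nabla\psi(x)\,\tilde\omega(t,x)\di x.
\]
The second equality in~\eqref{eq:derivative} is Fubini's theorem, which applies by the first bound in~\eqref{eq:holder}.

\smallskip
\textit{Step~3: the Osgood inequality}.
Apply Corollary~\ref{cor:mu} to $v(t)=K\omega(t)$. Since $|\tilde\omega\nabla\psi|\le|\tilde\omega|$, it also applies to~$g$, by Assumption~\ref{ass:transp}. In view of~\eqref{eq:mu}, for each $p\ge3$ the pair $(v(t),g)$ satisfies the hypotheses of Lemma~\ref{lem:variation} with $L=Cp\,\Theta(p)$ and $\eps=\e^{-p}$. Hence~\eqref{eq:derivative} gives
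\[
|D'(t)|\le C\,p\,\Theta(p)\,\big(D(t)+\e^{-p}\big)\quad\text{for all }p\ge3,
\]
that is, $|D'(t)|\le C\mu(D(t))$. By Lemma~\ref{lem:osgood}, $D\equiv0$ on $[0,T]$. As $T$ is arbitrary, $\omega=\tilde\omega$.
\end{proof}

\begin{remark}[Assumption~\ref{ass:transp} cannot be dropped]\label{rem:example}
Let $\Omega=\T^2$, $E=\bigcup_{j\ge1}\big(\frac1{2j+1},\frac1{2j}\big)\subset\R/\mathbb Z$ and
\[
k(x,y)=\big(1-\mathbf 1_E(y_1),\,0\big).
\]
This kernel is bounded and independent of~$x$, so Assumptions~\ref{ass:est} and~\ref{ass:div} hold. The function $\omega(t,x)=\mathbf 1_E(x_1-s(t))$ is a bounded Lagrangian solution with datum $\mathbf 1_E(x_1)$ whenever
\[
s'=G(s),\qquad s(0)=0,\qquad\text{where } G(s)=|(E+s)\setminus E|.
\]
The function $G$ is bounded and continuous with $G(0)=0$, so $s\equiv0$ is one solution. For small $s>0$, the set $(E+s)\setminus E$ contains the disjoint intervals $\big(\frac1{2j},\frac1{2j}+s\big)$ with $2j(2j+1)\le1/s$. Hence $G(s)\ge c\sqrt s$ for some $c>0$. So $1/G$ is integrable near $0^+$, and there is a second solution, which leaves $0$ immediately.
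\end{remark}

\end{document}
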